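\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\sz}{\mathrm{pr}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\len}{\mathrm{length}}
\newcommand{\D}{\Delta}
\newcommand{\R}{\mathbb{R}}

\title{Slim triangles and the threshold for hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frigerio and Sisto proved that a geodesic space is hyperbolic as soon as, for some $\kappa<1/32$, all its large triangles are slim with constant $\kappa$ times their perimeter. We raise the constant $1/32$ to $1/9$, both in this theorem and in the corresponding characterization of real trees. The same method lowers the constant in their version of Bonk's detour criterion from $30$ to $4.84$.

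We also show that the Euclidean plane is not extremal for the problem on triangles. The optimal constants, previously known to lie between $0.031$ and $0.151$, lie between $0.111$ and $0.148$.
\end{abstract}

\maketitle

\section{Preliminaries and statements}

Throughout, $(X,d)$ is a geodesic metric space, not assumed to be proper or complete. We often write $|xy|$ for $d(x,y)$. A \emph{triangle} $\D=\D(x,y,z)$ is a loop made of three geodesics $[x,y]$, $[y,z]$, $[z,x]$, and $\sz(\D)$ is its perimeter. Let $\delta(\D)$ be the least $\delta$ such that each side of $\D$ lies in the closed $\delta$-neighbourhood of the union of the other two. Following~\cite{FS}, we put
$$
\Omega_X(t)=\sup\{\delta(\D):\ \sz(\D)\leq t\}.
$$
The space $X$ is \emph{hyperbolic} when $\Omega_X$ is bounded, and a \emph{real tree} when $\Omega_X=0$.

\subsection{The main results}

Gromov~\cite{gro} discovered that $\Omega_X$ must be bounded if it grows at a small enough linear rate. The only explicit rate we know of for general geodesic spaces is given by~\cite[Theorems 1 and 2]{FS}:

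\begin{teo}[Frigerio--Sisto]\label{FS:teo}
If $\limsup_{t\to\infty}\Omega_X(t)/t<1/32$, then $X$ is hyperbolic. If $\sup_{t>0}\Omega_X(t)/t<1/32$, then $X$ is a real tree.
\end{teo}

In Section~\ref{main:sec} we strengthen both statements.

\begin{teo}\label{main:teo}
A geodesic space $X$ is hyperbolic if and only if
$$\limsup_{t\to\infty}\frac{\Omega_X(t)}{t}<\frac19 .$$
\end{teo}

\begin{teo}\label{tree:teo}
A geodesic space $X$ is a real tree if and only if
$$\sup_{t>0}\frac{\Omega_X(t)}{t}<\frac19 .$$
\end{teo}

The proof in~\cite{FS} follows one point through a chain of triangles, and the errors add up along the chain. We estimate areas instead. We give each triangle a weight comparable to the square of its perimeter, and show that a triangle with $\delta(\D)<\sz(\D)/9$ can be cut into at most four triangles of smaller total weight. This forces $\Omega_X(t)=o(t)$, and only at that point do we use Theorem~\ref{FS:teo}.

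Two ideas in this scheme are borrowed. Our area is defined by integrals $\int f\,dg$ of Lipschitz functions along loops, which Wenger~\cite{wen1} used to characterize real trees and to give criteria for hyperbolicity. Passing from thin triangles to hyperbolicity through a subquadratic area bound is a strategy used for groups by Batty~\cite{batty} and Gilman~\cite{gilman}. The new ingredient is the weighted subdivision of Proposition~\ref{cut:prop}.

\subsection{Detours}

A path is a \emph{$t$-detour} if some geodesic with the same endpoints contains a point at distance at least $t$ from the path. Let $G_X(t)\in(0,\infty]$ be the infimum of the lengths of $t$-detours. Bonk~\cite{bonk} proved that $X$ is hyperbolic exactly when $G_X(t)/t\to\infty$, and it is shown in~\cite{FS} that $\liminf G_X(t)/t>30$ is enough. In Section~\ref{detour:sec} we obtain the following:

\begin{teo}\label{detour:teo}
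A geodesic space $X$ is hyperbolic if and only if
$$\liminf_{t\to\infty}\frac{G_X(t)}{t}>4.84 .$$
\end{teo}

In the Euclidean plane $G_X(t)=\pi t$, so no constant smaller than $\pi$ can work.

\subsection{Bounds on the optimal constants}

As in~\cite{FS}, let $\varepsilon_H$ and $\varepsilon_T$ be the largest numbers that can replace $1/9$ in Theorems~\ref{main:teo} and~\ref{tree:teo} respectively. Frigerio and Sisto proved that
$$
\frac1{32}\leq\varepsilon_H\leq\varepsilon_T\leq\eta_0=\frac12\left(\frac{\sqrt5-1}{2}\right)^{5/2}=0.1501\ldots,
$$
where $\eta_0$ is the value of $\Omega_X(t)/t$ in the Euclidean plane. In view of Wenger's sharp isoperimetric theorem~\cite{wen2}, they raised the possibility that the Euclidean plane gives the sharp bound here too. In Section~\ref{oct:sec} we show that it does not. Put
$$P=2+\sqrt2+2^{7/4}=6.7777\ldots$$

\begin{prop}\label{oct:prop}
For every $\lambda>0$ there is a normed plane $Y$ such that $\Omega_Y(t)\leq(1+\lambda)t/P$ for all $t>0$.
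\end{prop}

A normed plane is never hyperbolic, as one sees by dilating a non-degenerate triangle. Together with Theorem~\ref{main:teo} and the inequality $\varepsilon_H\leq\varepsilon_T$ quoted above, this gives:

\begin{cor}
We have
$$\frac19\leq\varepsilon_H\leq\varepsilon_T\leq\frac1P=0.1475\ldots<\eta_0 .$$
\end{cor}

The ratio between the upper and the lower bound thus drops from about $4.8$ to less than $4/3$. We do not determine the exact values of $\varepsilon_H$ and $\varepsilon_T$.

\section{The main argument}\label{main:sec}

Here we prove Theorems~\ref{main:teo} and~\ref{tree:teo}. When two points have been chosen on the same side of a triangle, the geodesic joining them is always taken inside that side.

\subsection{Areas and subdivisions}

For a rectifiable path $\gamma$ in $X$ and Lipschitz functions $f,g\colon X\to\R$, let $\int_\gamma f\,dg$ be the Riemann--Stieltjes integral of $f\circ\gamma$ with respect to $g\circ\gamma$. It is additive under concatenation and changes sign when $\gamma$ is reversed. If $\gamma$ is a loop, we set
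$$
\Ar(\gamma)=\sup\left\{\left|\int_\gamma f\,dg\right|:\ f,g\text{ are $1$-Lipschitz}\right\}.
$$
We say that loops $\gamma_1,\dots,\gamma_n$ form a \emph{subdivision} of $\gamma$ if $\int_\gamma f\,dg=\sum_i\int_{\gamma_i}f\,dg$ for all Lipschitz $f,g$. In that case $\Ar(\gamma)\leq\sum_i\Ar(\gamma_i)$. All our subdivisions arise by cutting $\gamma$ along auxiliary geodesics. Each of these is traversed once in each direction, so its contributions cancel.

\begin{lemma}\label{area:lemma}
We have $\Ar(\gamma)\leq\len(\gamma)^2$ for every rectifiable loop $\gamma$, and $\Ar(\D)\geq\delta(\D)^2$ for every triangle $\D$.
\end{lemma}

\begin{proof}
Adding a constant to $f$ does not change the integral along a loop. So we may assume $|f|\leq\len(\gamma)$ on $\gamma$, and the first inequality follows.

For the second, let $p$ be a point of a side $[x,y]$ at distance $\delta=\delta(\D)$ from the union of the other two sides. Take $f=\max\{\delta-d(p,\cdot),0\}$ and $g=d(x,\cdot)$. Then $f$ vanishes on the other two sides and $|px|,|py|\geq\delta$. Hence $|\int_\D f\,dg|=\int_{-\delta}^{\delta}(\delta-|s|)\,ds=\delta^2$.
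\end{proof}

\begin{lemma}\label{iter:lemma}
Let $\mathcal F$ be a family of rectifiable loops containing all the triangles of $X$, and let $\Psi\colon\mathcal F\to\R$ satisfy $\len(\gamma)^2\leq\Psi(\gamma)\leq2\,\len(\gamma)^2$. Let $0<\theta<1$ and $t_0\geq0$. Suppose that each $\gamma\in\mathcal F$ longer than $t_0$ has a subdivision into at most four loops $\gamma_i\in\mathcal F$ with $\sum_i\Psi(\gamma_i)\leq\theta\,\Psi(\gamma)$. Then $X$ is hyperbolic. If $t_0=0$, then $X$ is a real tree.
\end{lemma}

\begin{proof}
Put $C_0=0$ and $C_{n+1}=4C_n+t_0^2$. We claim that $\Ar\leq\theta^n\Psi+C_n$ on $\mathcal F$ for every $n$. For $n=0$ this follows from Lemma~\ref{area:lemma}. Assume the claim for $n$. A loop of length at most $t_0$ has $\Ar(\gamma)\leq t_0^2\leq C_{n+1}$, while a longer one has
$$
\Ar(\gamma)\leq\sum_i\Ar(\gamma_i)\leq\theta^{n+1}\Psi(\gamma)+4C_n .
$$
This proves the claim.

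By Lemma~\ref{area:lemma} we now have $\Omega_X(t)^2\leq2\theta^nt^2+C_n$ for all $n$ and $t$. Thus $\Omega_X(t)/t\to0$ as $t\to\infty$, and $X$ is hyperbolic by Theorem~\ref{FS:teo}. If $t_0=0$, then every $C_n$ vanishes, so $\Omega_X=0$.
\end{proof}

\subsection{Cutting a slim triangle}

Let $\D$ have side lengths $a\leq b\leq c$. Its \emph{excess} and its \emph{weight} are
$$
\rho(\D)=a+b-c,\qquad \Phi(\D)=\sz(\D)^2+\rho(\D)^2 .
$$
Since $0\leq\rho(\D)\leq a$, we have
\begin{equation}\label{w1}
\Phi(\D)\leq\sz(\D)^2+l^2\quad\text{if some side has length at most } l.
\end{equation}
If the sides, taken in any order, have lengths at most $l_1,l_2,l_3$, then
\begin{equation}\label{w2}
\Phi(\D)\leq(l_1+l_2+l_3)^2+(l_1+l_2-l_3)^2=2(l_1+l_2)^2+2l_3^2 .
\end{equation}
Indeed, this is clear when the $l_i$ are the actual lengths, and the last expression is increasing in each $l_i$. In particular, we may take $l_3=l_1+l_2$ and get
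\begin{equation}\label{w3}
\Phi(\D)\leq4(l_1+l_2)^2 .
\end{equation}

\begin{prop}\label{cut:prop}
Every triangle $\D$ with $\delta(\D)<\sz(\D)/9$ has a subdivision into three or four triangles $\D_i$ such that
$$
\sum_i\Phi(\D_i)\leq\Phi(\D)-2\left(\frac{\sz(\D)}9-\delta(\D)\right)^2 .
$$
\end{prop}

\begin{proof}
Rescale so that $\sz(\D)=9$, and put $r=\delta(\D)<1$ and $\rho=\rho(\D)\leq3$. Define the \emph{cost} of a subdivision to be $\sum_i\Phi(\D_i)+2(1-r)^2$. We must find a subdivision of cost at most $81+\rho^2$.

\smallskip\noindent\emph{Common estimates.}
Write $\D=\D(A,B,C)$; the labelling of the vertices will be fixed in each case. We will always choose $x\in[A,B]$ and $y\in[A,C]$ with $|xy|\leq r$, and one of the pieces will be $\D(A,x,y)$. Set
$$
a=|BC|,\qquad t=|Ax|,\qquad s=|xB|,\qquad e=|yC|,
$$
$$
U=t+|Ay|+1=10-a-s-e,\qquad \xi=U-2t,\qquad m=\min\{\xi,2-\xi\}.
$$
The lengths $t$ and $|Ay|$ differ by at most $1$, so $0\leq\xi\leq2$ and $0\leq m\leq1$. It follows that
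\begin{equation}\label{m:eq}
m^2\leq\rho^2+2v\quad\text{whenever } v\geq0\text{ and } m\leq\rho+v .
\end{equation}
Apply~\eqref{w2} to $\D(A,x,y)$ with the triples $(|Ay|,r,t)$ and $(t,r,|Ay|)$. Since $(l+r)^2+(1-r)^2\leq(l+1)^2$ for $l\geq0$, we get
\begin{equation}\label{corner:eq}
\Phi(\D(A,x,y))+2(1-r)^2\leq U^2+m^2 .
\end{equation}

Let $S_1$ be the cost of the subdivision into $\D(A,x,y)$, $\D(x,B,C)$, $\D(x,C,y)$. By~\eqref{w2} and~\eqref{corner:eq},
\begin{equation}\label{fan1}
S_1\leq U^2+m^2+2(s+a)^2+2(1+e)^2+4|xC|^2 .
\end{equation}
Put $u=s+a-2$. Then $U=8-e-u$, and
$$
U^2+2(s+a)^2=(8-e)^2+8-u(8-2e-3u).
$$
We always have $|xC|\leq1+e$. Therefore, \emph{if $|xC|\leq2$}, inequality~\eqref{fan1} gives
\begin{equation}\label{fan2}
S_1\leq81+m^2-k(e)-u(8-2e-3u),
\end{equation}
where
$$
k(e)=\begin{cases}(1-e)(3+7e)&\text{if } e\leq1,\\ 3(e-1)(3-e)&\text{if } e\geq1.\end{cases}
$$

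\smallskip\noindent\emph{Case 1: some side has length at most $1$.}
Label the vertices so that $a=|BC|\leq|AB|\leq|AC|$. Then $\rho=a+|AB|-|AC|\leq a\leq1$ and $|AB|\geq7/2$. Consider the points of $[A,B]$ which are at distance at least $2-a$ from $B$ and at most $r$ from $[A,C]$. They form a compact set containing $A$. Let $x$ be the one closest to $B$, and take $y\in[A,C]$ with $|xy|\leq r$. Note that $u\geq0$.

We claim that $|xC|\leq2-u$. If $u=0$, this is the triangle inequality. If $u>0$, the points of $[A,B]$ slightly closer to $B$ than $x$ are within $r$ of $[B,C]$. Hence there is $z\in[B,C]$ with $|xz|\leq r$. Then $|Bz|\geq s-1$, so
$$|xC|\leq1+a-(s-1)=2a-u\leq2-u .$$
This proves the claim, and~\eqref{fan2} applies.

From $|AC|\leq t+|xC|$ we get $\rho\geq a+s-|xC|\geq2u$. In particular $u\leq1/2$. Moreover
$$
2-\xi=1+t-|Ay|=\rho+e-1-u,\qquad\text{so}\qquad 0\leq\xi=3+u-e-\rho\leq3-e-u .
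$$
Thus $e+u\leq3$ and $8-2e-3u\geq0$, while $m\leq\min\{\rho+e-1,\,3-e\}$. By~\eqref{fan2} it is enough to check that $m^2\leq\rho^2+k(e)$.
\begin{itemize}
\item If $e\leq1$, then $m\leq\rho$ and $k(e)\geq0$.
\item If $1\leq e\leq2$, then $m^2\leq\rho^2+2(e-1)\leq\rho^2+k(e)$ by~\eqref{m:eq}.
\item If $2\leq e\leq3$, then $m^2\leq(3-e)^2\leq k(e)$.
\end{itemize}

\smallskip\noindent\emph{Case 2: all sides are longer than $1$.}
Let $[A,B]$ be a longest side, so that $|AB|\geq3$ and $\rho=9-2|AB|$. Let $I\subseteq[A,B]$ be the segment of points at distance at least $1$ from both $A$ and $B$. We choose $x\in I$, $y\in[A,C]$ and $z\in[B,C]$ so that
$$
|xy|\leq r,\qquad|xz|\leq1,\qquad U\geq V:=s+|Bz|+1 .
$$
To see that this is possible, note that $I$ is covered by the closed $r$-neighbourhoods of $[A,C]$ and $[B,C]$. If some $x\in I$ lies in both, take $y,z$ within $r$ of $x$, and exchange the roles of $A$ and $B$ if necessary to get $U\geq V$. Otherwise $I$, being connected, lies in one of the two neighbourhoods, and we may assume it is that of $[A,C]$. Then we take $x$ with $s=1$, and $z=B$, so that $V=2\leq2t\leq U$.

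Now put
$$
e'=|zC|,\qquad W=e+e'+2,\qquad\eta=V-2s\in[0,2].
$$
Then $U,V,W\geq2$ and $U+V+W=13$. Since $U+V=2|AB|+\xi+\eta$, we also have
\begin{equation}\label{excess:eq}
\rho=(W-4)+\xi+\eta .
\end{equation}
Observe that
$$|yz|\leq\min\{2,W-2\},\qquad|xC|\leq1+\min\{e,e'\}.$$
Let $S_2$ be the cost of the subdivision into $\D(A,x,y)$, $\D(x,B,z)$, $\D(y,z,C)$, $\D(x,z,y)$.

\smallskip\noindent\emph{Case 2a: $W\leq4$ and $V\geq3$.}
We estimate the four pieces by~\eqref{corner:eq}, \eqref{w1}, \eqref{w3} and~\eqref{w1} respectively. Since $U,V\geq3$ and $U+V=13-W$, we obtain
\begin{align*}
S_2&\leq(U^2+1)+(V^2+1)+4(W-2)^2+(W^2+1)\\
&\leq(10-W)^2+4(W-2)^2+W^2+12 .
\end{align*}
The last expression is convex in $W$ and equals $80$ at $W=2$ and at $W=4$. So $S_2\leq80$.

\smallskip\noindent\emph{Case 2b: $W\leq4$ and $V<3$.}
Here $e+e'\leq2$, so $|xC|\leq2$ and~\eqref{fan2} applies. We have $u\geq0$ because $s,a\geq1$. From $V=3+u-e'<3$ we get $u<e'\leq2-e$, and therefore $8-2e-3u\geq2$. Since $s=2+u-a\leq1+u$, we also have
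$$
\xi=8-e-u-2|AB|+2s=\rho-1-e-u+2s\leq\rho+u+1-e .
$$
By~\eqref{m:eq},
$$m^2\leq\rho^2+2u+2\max\{1-e,0\}\leq\rho^2+u(8-2e-3u)+k(e).$$
Hence $S_1\leq81+\rho^2$.

\smallskip\noindent\emph{Case 2c: $W>4$.}
Put $w=W-4$. By~\eqref{excess:eq} we have $w\leq\rho\leq3$ and
\begin{equation}\label{super:eq}
\rho^2\geq\xi^2+(w+\eta)^2\geq\xi^2+\eta^2+w^2 .
\end{equation}
Inequalities~\eqref{w1}--\eqref{w3} give
\begin{gather*}
\Phi(\D(x,B,z))\leq V^2+\eta^2,\qquad\Phi(\D(x,z,y))\leq16,\\
\Phi(\D(y,z,C))\leq W^2+\min\{w^2,4\}.
\end{gather*}
Combining these with~\eqref{corner:eq} and~\eqref{super:eq}, we find
$$
S_2-\rho^2\leq Q:=U^2+V^2+W^2+16-\max\{w^2-4,0\}.
$$

Suppose $W\geq6$. Then $2\leq w\leq3$, and from $U,V\geq2$ and $U+V=9-w$ we get
$$
Q\leq(7-w)^2+4+(4+w)^2+20-w^2=81+(w-2)(w-4)\leq81 .
$$
Suppose $W\leq6$ and $U\leq6$. Then $(U,V,W)$ lies in the section of the cube $[2,6]^3$ by the plane $U+V+W=13$. The vertices of this section are the permutations of $(2,5,6)$, so by convexity $Q\leq4+25+36+16=81$.

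It remains to treat $U>6$. Put
$$j=V-2\geq0,\qquad\sigma=j+w=7-U<1,\qquad\mu=\min\{j,w\}.$$
If $\mu\geq1/3$, then
$$
Q=85-10j-6w+\sigma^2+j^2+w^2\leq85-8j-4w\leq81 .
$$
So let $\mu<1/3$. We compare two subdivisions into three triangles.

To estimate $S_1$, write $1+e=p+q$ and $1+e'=p-q$. Then $p=2+w/2$ and $|q|\leq p-1$. Also $s+a=p+j-q$ and $|xC|\leq p-|q|$. The sum of the last three terms of~\eqref{fan1} is therefore at most
\begin{align*}
&2(p+j-q)^2+2(p+q)^2+4(p-|q|)^2\\
&\qquad=2(p+j)^2+6p^2-4jq-8|q|(p-|q|)\\
&\qquad\leq2(p+j)^2+6p^2=(4+\sigma)^2+j^2+(4+w)^2 ,
\end{align*}
where we used $j\leq1\leq p-|q|$. By~\eqref{super:eq},
\begin{equation}\label{S1:eq}
S_1-\rho^2\leq(7-\sigma)^2+(4+\sigma)^2+16+8w+j^2 .
\end{equation}

Next, let $S_3$ be the cost of the subdivision into $\D(A,x,y)$, $\D(x,B,y)$, $\D(y,B,C)$. As $2s\leq V$, inequality~\eqref{w3} gives $\Phi(\D(x,B,y))\leq(2s+2)^2\leq(4+j)^2$. As $|yB|\leq s+1$, inequality~\eqref{w2} gives
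$$
\Phi(\D(y,B,C))\leq(e+a+s+1)^2+(e+a-s-1)^2=(4+\sigma)^2+(w+\eta)^2 .
$$
By~\eqref{corner:eq} and~\eqref{super:eq},
\begin{equation}\label{S3:eq}
S_3-\rho^2\leq(7-\sigma)^2+(4+\sigma)^2+16+8j+j^2 .
\end{equation}

Finally, we have $j\leq\sigma$ and $2\mu\leq\sigma\leq1$, and $3\sigma^2-6\sigma$ is decreasing on $[0,1]$. So~\eqref{S1:eq} and~\eqref{S3:eq} yield
$$
\min\{S_1,S_3\}-\rho^2\leq81-6\sigma+3\sigma^2+8\mu\leq81-4\mu+12\mu^2\leq81 .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main:teo} and~\ref{tree:teo}]
The conditions are necessary by definition. Conversely, either condition provides $\kappa\in(0,1/9)$ and $t_0\geq0$ such that $\delta(\D)\leq\kappa\,\sz(\D)$ whenever $\sz(\D)>t_0$. In the case of Theorem~\ref{tree:teo} we can take $t_0=0$.

We have $\sz(\D)^2\leq\Phi(\D)\leq2\,\sz(\D)^2$. So, by Proposition~\ref{cut:prop}, each triangle with $\sz(\D)>t_0$ has a subdivision into at most four triangles such that
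$$
\sum_i\Phi(\D_i)\leq\left(1-\Big(\frac19-\kappa\Big)^2\right)\Phi(\D).
$$
Now apply Lemma~\ref{iter:lemma} to the family of all triangles, with $\Psi=\Phi$.
\end{proof}

\section{Characterizing hyperbolicity by detours}\label{detour:sec}

To prove Theorem~\ref{detour:teo} we apply Lemma~\ref{iter:lemma} to the family of all rectifiable loops, with $\Psi=\len^2$.

\begin{proof}[Proof of Theorem~\ref{detour:teo}]
The condition is necessary by Bonk's theorem. Put $L=4.84$, and suppose that $G_X(t)>Lt$ for all $t\geq t_1$, where $t_1>0$. Let $\gamma$ be a loop of length $2Lt$ with $t\geq t_1$. Rescale so that $t=1$, and parametrize $\gamma$ by arc length on $\R/2L\mathbb Z$. Fix a geodesic $\ell$ from $\gamma(0)$ to $\gamma(L)$.

Neither half of $\gamma$ is a $1$-detour. So for every $x\in\ell$ there is a pair $(\alpha,\beta)\in[0,L]^2$ such that $\gamma(\alpha)$ and $\gamma(-\beta)$ are within distance $1$ of $x$. The points $x$ admitting such a pair with $\alpha+\beta\leq L$ form a closed set containing $\gamma(0)$. Those admitting one with $\alpha+\beta\geq L$ form a closed set containing $\gamma(L)$. Since $\ell$ is connected, some $x$ admits pairs $(\alpha,\beta)$ and $(\alpha',\beta')$ with $\alpha+\beta\leq L\leq\alpha'+\beta'$.

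This point also admits the pair $(\alpha',\beta)$, which can replace one of the previous two. Thus we may assume that the two pairs share a coordinate and, reversing $\gamma$ if necessary, that $\beta=\beta'$. The parameters $-\beta,\alpha,\alpha'$ now cut $\gamma$ into three arcs of lengths
$$
l_1=\alpha+\beta,\qquad l_2=\alpha'-\alpha,\qquad l_3=2L-\alpha'-\beta .
$$
Each $l_i$ lies in $[0,L]$, and the endpoints of the arcs are within distance $1$ of $x$.

If $l_i\geq L-1/4$ for some $i$, cut $\gamma$ along a geodesic joining the endpoints of that arc. The squared lengths of the two resulting loops add up to at most
$$
(l_i+2)^2+(2L-l_i+2)^2\leq6.59^2+7.09^2<93.7 .
$$
Otherwise, cut $\gamma$ along geodesics from $x$ to the three endpoints. The triple $(l_1,l_2,l_3)$ lies in the convex hull of the permutations of $(L-\frac14,L-\frac14,\frac12)$. So the squared lengths of the three resulting loops add up to at most
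$$
\sum_i(l_i+2)^2\leq2\cdot6.59^2+2.5^2<93.7 .
$$
Since $(2L)^2=93.7024$, Lemma~\ref{iter:lemma} applies with $\theta=93.7/93.7024$.
\end{proof}

\section{The octagonal case}\label{oct:sec}

We now prove Proposition~\ref{oct:prop}. Let $K\subseteq\R^2$ be the regular octagon whose vertices are the eighth roots of unity, and put $\tau=\sqrt2-1$. The norm with unit ball $K$ is
$$\|(p,q)\|=\max\{|p|+\tau|q|,\ |q|+\tau|p|\}.$$
We also need the associated antinorm (see~\cite{MS}),
$$
h(x)=\max_{v\in K}|\det(v,x)|=\max_{v\in K}\langle v,x\rangle .
$$
The two maxima agree because $K$ is invariant under a quarter turn.

\begin{lemma}\label{oct:lemma}
For all $x,y\in\R^2$ we have
$$
\big(\|x\|+\|y\|+\|x+y\|\big)\big(h(x)+h(y)\big)\geq P\,|\det(x,y)| .
$$
\end{lemma}

\begin{proof}
We may assume $\det(x,y)>0$, and we are free to rotate by multiples of $\pi/4$. Let $\Gamma$ be the closed convex cone spanned by $x$ and $y$.

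Suppose first that $\Gamma$ contains at least three vertices of $K$. After a rotation it contains $(1,0)$ and $(0,1)$. Then $x=(x_1,-x_2)$ and $y=(-y_1,y_2)$ with all $x_i,y_i\geq0$. Write $x+y=(z_1,z_2)$ and put
$$
H=x_1+y_2,\qquad S=x_2+y_1,\qquad E=x_2-y_1,\qquad F=|z_1-z_2|,\qquad T=S-F .
$$
Since $x_1-y_2=\pm F-E$ and $|E|\leq S$, we have
$$
4\det(x,y)=H^2-(x_1-y_2)^2-S^2+E^2=H^2-S^2-F^2\pm2EF\leq H^2-T^2 .
$$
Let $c=(1-\tau)/2=1-1/\sqrt2$. We have $h(x)+h(y)\geq H$ and $\|x\|+\|y\|\geq H+\tau S$, and also
$$
\|x+y\|\geq\max\{z_1+\tau z_2,\ z_2+\tau z_1\}=(1-c)(H-S)+cF .
$$
Hence the left-hand side of the desired inequality is at least $((2-c)H-cT)H$. The number $P=2(2-c)+4\sqrt{1-c}$ satisfies $P^2-4(2-c)P+4c^2=0$, so
$$
\big((2-c)H-cT\big)H-\frac P4(H^2-T^2)=\frac{(2cH-PT)^2}{4P}\geq0 .
$$
This settles the first case.

Suppose now that $\Gamma$ contains at most two vertices of $K$. After a rotation, $x$ and $y$ have arguments in $[0,3\pi/4]$. Then $x'=x/h(x)$ and $y'=y/h(y)$ lie on the polygonal line through the points
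\begin{gather*}
u_0=(1,0),\quad u_1=(1,\tau),\quad u_2=\tfrac1{\sqrt2}(1,1),\quad u_3=(\tau,1),\\
u_4=(0,1),\quad u_5=(-\tau,1),\quad u_6=\tfrac1{\sqrt2}(-1,1).
\end{gather*}
For $v=(p,q)$ put $M(v)=\|v\|+\tau p+q\geq0$. Then
$$\|x\|+\|y\|+\|x+y\|\geq M(x)+M(y)=h(x)M(x')+h(y)M(y').$$
By the Cauchy--Schwarz inequality, it is enough to prove that
\begin{equation}\label{cs:eq}
\left(\sqrt{M(x')}+\sqrt{M(y')}\right)^2\geq P\,|\det(x',y')| .
\end{equation}
The function $M$ is affine on each segment $[u_i,u_{i+1}]$. So the left-hand side of~\eqref{cs:eq} minus the right-hand side is concave on each such segment, separately in $x'$ and in $y'$. We may therefore assume $x'=u_i$ and $y'=u_j$. The values of $M$ at $u_0,\dots,u_6$ are
$$\sqrt2,\quad2,\quad2,\quad2+2\tau^2,\quad2,\quad2,\quad\sqrt2 .$$
\begin{itemize}
\item If neither index is $0$ or $6$, the left-hand side of~\eqref{cs:eq} is at least $8$, and the right-hand side is at most $P(1+\tau^2)<7.95$.
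\item If exactly one index is $0$ or $6$, the left-hand side is at least $(2^{1/4}+\sqrt2)^2=P$. Moreover $|\det(u_i,u_j)|\leq1$, because $u_0,u_6\in K$ and $h(u_i)=h(u_j)=1$.
\item If both indices lie in $\{0,6\}$, the left-hand side is $4\sqrt2$, and the right-hand side is at most $P/\sqrt2<4\sqrt2$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{straight:lemma}
In $(\R^2,\|\cdot\|)$, every triangle $\D$ with straight sides satisfies $\delta(\D)\leq\sz(\D)/P$.
\end{lemma}

\begin{proof}
If the vertices $A,B,C$ are collinear, then $\delta(\D)=0$. Otherwise we may assume that $\delta(\D)=1$, that $0\in[A,B]$, and that $[A,C]\cup[B,C]$ misses the interior of $K$. By separation, there are linear functionals $f,g$, each with maximum $1$ on $K$, such that $f\geq1$ on $[A,C]$ and $g\geq1$ on $[B,C]$.

Let $\Pi$ be the closed half-plane bounded by the line $AB$ and containing $C$, and set $R=\Pi\cap\{f\leq1\}\cap\{g\leq1\}$. For $v\in R$, the half-open segment $[0,v)$ lies in $\Pi$ and misses $[A,C]\cup[B,C]$. So $R$ is contained in the convex hull of $\D$. Having non-empty interior, $R$ is a solid triangle. We label its vertices so that $0\in[A',B']$, $f=1$ on $[A',C']$ and $g=1$ on $[C',B']$. Since $R$ is obtained from the convex hull of $\D$ by cutting along two lines, its perimeter is at most $\sz(\D)$.

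Put $x=C'-A'$ and $y=B'-C'$. The functional $\det(\cdot,x)$ is a multiple of $f$, so $|\det(C',x)|=h(x)$. Likewise $|\det(C',y)|=h(y)$. Splitting $R$ along $[0,C']$ and comparing Euclidean areas, we get $|\det(x,y)|=h(x)+h(y)$. Lemma~\ref{oct:lemma} now gives
$$\sz(\D)\geq\|x\|+\|y\|+\|x+y\|\geq P .\qedhere$$
\end{proof}

The octagonal norm also has geodesics which are not straight. A small perturbation removes them.

\begin{proof}[Proof of Proposition~\ref{oct:prop}]
Let $Y$ be $\R^2$ with the norm $\|v\|_\lambda=\|v\|+\lambda|v|$, where $|v|$ is the Euclidean norm. This norm is strictly convex, so all the geodesics of $Y$ are straight segments. Since $\|v\|\leq\|v\|_\lambda\leq(1+\lambda)\|v\|$, Lemma~\ref{straight:lemma} shows that every triangle of $Y$ satisfies $\delta(\D)\leq(1+\lambda)\,\sz(\D)/P$.
\end{proof}

\end{document}
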